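\documentclass[twocolumn]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\mathrm{Var}_0}

\title{Bounding giant number fluctuations in active matter:\\ Consequences of locality and of a freely turning flock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giant number fluctuations, $\Delta N\propto\langle N\rangle^{\alpha}$ with $\alpha>1/2$, are expected to accompany long-range order in flocks. Present knowledge of $\alpha$ comes from hydrodynamic approximations, simulations and experiments, and its value in two dimensions is disputed. Here we bound $\alpha$ directly at the particle level. For any dynamics with conserved particles, bounded speed and finite interaction range, we prove that the number variance is bounded below in terms of the noise-induced variance of the center of mass. For the two-dimensional Vicsek model this gives $\alpha\ge3/4$, unless the linear response of the flock to a uniform turning bias vanishes at long times. For Galilean-invariant or reciprocal alignment, as in the small-angle Vicsek model and the noisy Cucker--Smale model, we prove that order alone implies $\alpha\ge1/2+1/(2d)$. In these models even a velocity spread growing as $t^{a}$ with $a<1/2$ forces giant fluctuations, and this threshold is optimal. We also treat the two counter-propagating streams of self-propelled rods. We do not prove the existence of order, and we do not claim that the bound is the exact exponent.
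\end{abstract}

\section{Introduction}
\label{sec:Introduction}

Groups of self-propelled elements can choose a common direction of motion through purely local interactions \cite{vicsek}. The resulting ordered phase has two well-known signatures. Its orientational order is long-ranged even in two dimensions (2D), and it shows giant number fluctuations (GNF): the standard deviation of the number of particles in a window grows faster than the square root of the mean \cite{tt95,tt98,rst}. Both have been observed in swimming bacteria \cite{bacteria} and in Janus particles \cite{janus}, as reviewed by Nishiguchi \cite{review}.

The accepted explanation is that the broken rotational symmetry produces a Nambu--Goldstone mode, which self-propulsion converts into density fluctuations. This explanation has been made quantitative by assuming hydrodynamic equations and then either linearizing them or postulating a scaling fixed point. The nonlinearities are relevant below four dimensions, and there is no agreement on how to treat them \cite{toner12,cs24,truth}. To our knowledge, no lower bound $\alpha>1/2$ has been proved for a fully nonlinear flock of particles at fixed density under an assumption as weak as order or a nonzero response.

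In this paper we obtain such a bound without hydrodynamics. The idea is as follows. A single kick given to one particle of an ordered flock turns the flock slightly and permanently, so that the summed displacement of all particles changes by an amount of order $T$ after a time $T$. This change has to be carried by the particles within a distance of order $T$ from the kick. It therefore leaves a density dipole of known strength in a region of known size. Adding up the dipoles of all kicks gives $\Delta N^2\gtrsim L^{d+1}$ in a window of side $L\sim T$.

The tools are classical. We use the martingale decomposition of a variance, as in the lower bounds of Wehr and Aizenman \cite{wehr}, and a Cram\'er--Rao bound of the kind known as a fluctuation--response inequality \cite{dechant}. Locality has long been used to prove Goldstone theorems in equilibrium \cite{lpw}, and light cones have been used to bound transport coefficients \cite{prosen}. The closest physical result goes in the opposite direction: Hexner and Levine showed that conservation of the center of mass suppresses density fluctuations \cite{hexner}. The new element here is an exact inequality that turns the wandering of the center of mass into a lower bound on the number variance.

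The paper is organized as follows. Section~\ref{sec:Models} defines the models and recalls the existing predictions. Section~\ref{sec:Bounds} proves the general inequality and applies it to polar flocks and to self-propelled rods. Section~\ref{sec:Conclusion} discusses the scope of the results and the remaining problems.

\section{Number fluctuations in Vicsek-style models}
\label{sec:Models}

\subsection{Definition of the models}
\label{sec:Class}

We consider $M$ particles in a periodic box of side $\ell$ in $d$ dimensions, at density $\rho=M/\ell^d$. Particle $j$ has a position $\bm r_j^t$ and an internal state $\sigma_j^t$, which may contain a heading, a velocity or any other variables. At each step $t=1,2,\dots$,
\begin{align}
(\sigma_j^{t},\bm u_j^t)&=F_j^t(\mathcal N_j^{t-1},\xi_j^t),\nonumber\\
\bm r_j^t&=\bm r_j^{t-1}+\bm u_j^t,\qquad |\bm u_j^t|\le v .
\label{eq:class}
\end{align}
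Here $\mathcal N_j^{t-1}$ lists the labels, relative positions and internal states of the particles within distance $R$ of particle $j$, including $j$ itself. The noise variables $\xi_j^t$ are independent of each other and of the initial state. The measurable functions $F_j^t$ and the distribution of the initial state are arbitrary. We write
\begin{equation}
c=R+v .
\end{equation}

The 2D Vicsek model \cite{vicsek} is the case
\begin{equation}
\theta_j^{t}=\arg\sum_{k\sim j}e^{i\theta_k^{t-1}}+\xi_j^t,\qquad
\bm u_j^t=v\,\bm e(\theta_j^t),
\label{eq:vicsek}
\end{equation}
where $\bm e(\theta)=(\cos\theta,\sin\theta)$ and the sum runs over $\mathcal N_j^{t-1}$. A particle keeps its heading if the sum vanishes. We take the angular noises to be identically distributed, bounded or Gaussian, with mean zero and \emph{variance} $\eta^2>0$. Nematic alignment, short-range repulsion and bounded translational noise also fit into eq.~\eqref{eq:class}.

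\subsection{Observables}

Let $\F_0$ denote the information in the initial state. For a function $G$ of the history, we write
\begin{equation}
\Var G=\E\big[(G-\E[G|\F_0])^2\big]
\end{equation}
for the variance generated by the noise after time $0$. Its square root is a seminorm bounded by $\|G\|_2$.

Give each particle a sign $q_j=\pm1$ determined by the initial state. We take $q_j=1$ except when we discuss rods. For $\Lambda=[-L/2,L/2)^d$, define the count in a window at time $T$ and the summed displacement by
\begin{equation}
N(\bm y)=\sum_j q_j\mathbf 1[\bm r_j^T\in\bm y+\Lambda],\quad
\bm X=\sum_jq_j\sum_{t=1}^T\bm u_j^t .
\end{equation}
The two quantities that we shall compare are
\begin{align}
V(L,T)&=\ell^{-d}\int d\bm y\,\Var N(\bm y),\\
W(T)&=\ell^{-d}\sum_{\mu=1}^d\Var X_\mu .
\end{align}
For $q_j=1$ we have $\langle N\rangle=\rho L^d$, and the usual number variance satisfies
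\begin{equation}
\Delta N^2:=\ell^{-d}\!\int\! d\bm y\,\E\big[(N(\bm y)-\rho L^d)^2\big]\ge V(L,T).
\label{eq:DeltaN}
\end{equation}
In a steady state the left side does not depend on $T$, so we are free to choose $T$ for each $L$.

Phase separation and frozen inhomogeneities can imitate GNF \cite{review}. A lower bound on $V$ is stronger than one on $\Delta N^2$ in this respect, because everything predictable from the initial state has been subtracted.

\subsection{Existing predictions for the exponent}

Table~\ref{tab:exponents} collects the values of $\alpha$ for polar flocks. The 1995 Toner--Tu value is no longer regarded as exact, because relevant nonlinearities were omitted \cite{toner12}. Chat\'e and Solon proposed the exponents $\chi=-1/3$, $\zeta=1$ and $z=4/3$, which correspond to $\alpha=5/6$ \cite{cs24}. Related proposals are due to Ikeda \cite{ikeda} and to Jentsch and Lee \cite{jl}. Chen \emph{et al.} dispute these derivations and argue that no exact scaling relation can be obtained for number-conserving flocks \cite{truth}. For self-propelled rods, the nonlinear exponents have been estimated numerically \cite{mc21}.

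\begin{table}[tb]
\centering
\caption{The GNF exponent $\alpha$ of polar flocks. The last row holds under the hypotheses stated in Sec.~\ref{sec:Bounds}.}
\label{tab:exponents}
\begin{tabular}{l|cc}
 & $d=2$ & $d=3$\\ \hline
linearized theory \cite{tt98} & $1$ & $5/6$\\
Toner--Tu 1995 \cite{tt95,tt98} & $4/5$ & $23/30$\\
Chat\'e--Solon \cite{cs24} & $5/6$ & \\
Vicsek simulation \cite{mgc19} & $0.84(1)$ & $0.79(2)$\\
Janus experiment \cite{janus} & $0.790(5)$ & \\ \hline
this paper & $\ge3/4$ & $\ge2/3$
\end{tabular}
\end{table}

\section{Giant number fluctuations from the viewpoint of locality}
\label{sec:Bounds}

\subsection{Number fluctuations and the wandering of the center of mass}

\noindent\textbf{Theorem 1.} \emph{For every model of the form \eqref{eq:class}, every initial distribution, and all $L>0$ and $T\ge1$ with $L+2cT\le\ell$,}
\begin{equation}
V(L,T)\ \ge\ \frac{12\,L^{2d}}{(L+2cT)^{d+2}}\;W(T).
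\label{eq:main}
\end{equation}

\noindent\emph{Proof.} \emph{Step 1: one noise variable at a time.} Order the pairs $k=(s,i)$, $1\le s\le T$, first by the time $s$ and then by the particle label $i$. Let $\F_k$ be generated by the initial state and the noises up to and including $\xi_i^s$. For bounded $G$, put $D_kG=\E[G|\F_k]-\E[G|\F_{k-1}]$, where $k-1$ denotes the preceding pair. Martingale increments are orthogonal, so
\begin{equation}
\Var G=\sum_k\E[(D_kG)^2].
\label{eq:doob}
\end{equation}
Fix $k=(s,i)$. Construct a second history, marked by a prime, in which $\xi_i^s$ is replaced by an independent copy and all other inputs are unchanged. Since $\E[G'|\F_k]=\E[G|\F_{k-1}]$, we have
\begin{equation}
D_kG=\E[G-G'|\F_k].
\label{eq:resample}
\end{equation}

\emph{Step 2: the region of influence.} Let $\bm z=\bm r_i^{s-1}$. This point is the same in both histories and is $\F_k$-measurable. Put $S_s=\{i\}$. For $t>s$, obtain $S_t$ from $S_{t-1}$ by adding every particle that lies, at time $t-1$ and in either history, within distance $R$ of a member of $S_{t-1}$. By induction, a particle outside $S_t$ has received identical inputs in the two histories up to time $t$. Its trajectory up to that time is therefore the same in both.

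We now unwrap the positions around $\bm z$. A particle that joins $S_t$ has a single position at time $t-1$, common to both histories. We lift this position to $\mathbb R^d$ within distance $R$ of the member that caused it to join, and afterwards follow its steps in each history. The distance from $\bm z$ reached by the members is at most $v$ at time $s$, and it grows by at most $R+v=c$ per step. Hence the lifted final positions satisfy
\begin{equation}
|\bm r_j-\bm z|\le cT,\quad|\bm r_j'-\bm z|\le cT\qquad(j\in S_T).
\end{equation}
The two trajectories of a particle coincide before it joins, so
\begin{equation}
\bm X-\bm X'=\sum_{j\in S_T}q_j(\bm r_j-\bm r_j').
\label{eq:dX}
\end{equation}

\emph{Step 3: the dipole moment.} Let $Q$ be the cube of side $B=L+2cT\le\ell$ centered at $\bm z$. For $j\in S_T$, the set of window centers $\bm y$ for which $\bm r_j\in\bm y+\Lambda$ is a cube of side $L$ centered at $\bm r_j$, and it is contained in $Q$. Thus
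\begin{equation}
\int_Q d\bm y\,(\bm y-\bm z)\,\mathbf 1[\bm r_j\in\bm y+\Lambda]=L^d(\bm r_j-\bm z),
\end{equation}
and likewise for $\bm r_j'$. Particles outside $S_T$ cancel in $N-N'$. Summing over $j\in S_T$ and using eq.~\eqref{eq:dX}, we find
\begin{equation}
\int_Qd\bm y\,(\bm y-\bm z)\,[N(\bm y)-N'(\bm y)]=L^d(\bm X-\bm X').
\end{equation}
Since $\bm z$ and $Q$ are $\F_k$-measurable, eq.~\eqref{eq:resample} gives
\begin{equation}
\int_Qd\bm y\,(\bm y-\bm z)\,D_kN(\bm y)=L^dD_k\bm X .
\label{eq:dipole}
\end{equation}

\emph{Step 4: summation.} The $d$ functions $y_\mu-z_\mu$ are orthogonal on $Q$, and each has squared norm $B^{d+2}/12$. Bessel's inequality and eq.~\eqref{eq:dipole} yield
\begin{equation}
\int d\bm y\,[D_kN(\bm y)]^2\ge\frac{12L^{2d}}{B^{d+2}}\,|D_k\bm X|^2 .
\end{equation}
Taking expectations, summing over $k$ and applying eq.~\eqref{eq:doob} to both sides proves eq.~\eqref{eq:main}. \hfill$\square$

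\medskip
The constant $12$ is close to optimal. For independent steps $\pm v$ in $d=1$, with $R=0$, $T=1$ and $L=4v$, the two sides of eq.~\eqref{eq:main} equal $\rho v$ and $8\rho v/9$.

For $c\le L\le\ell/3$ we choose $T=\lfloor L/c\rfloor$, so that $T\ge L/(2c)$ and $L+2cT\le3L$. Theorem~1 then gives
\begin{equation}
W(T)\ge AT^3\ \Longrightarrow\ V(L,T)\ge\frac{A\,L^{d+1}}{2\cdot3^{d+1}c^3}.
\label{eq:cubic}
\end{equation}
If the premise holds at large $T$ with a fixed $A>0$, eq.~\eqref{eq:DeltaN} implies
\begin{equation}
\alpha\ge\frac12+\frac1{2d}.
\label{eq:alpha}
\end{equation}
More generally, $W(T)\gtrsim T^\gamma$ implies $\alpha\ge1/2+(\gamma-2)/(2d)$.

The cubic law is the natural one for a flock whose direction performs a random walk with variance proportional to $t/M$. The sideways displacement is then the time integral of a random walk. The following subsections give precise conditions under which this law holds.

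\subsection{The Vicsek model}
\label{sec:Vicsek}

\subsubsection{Turning response}

Let $\bm n$ be the direction of the flock at time $0$, and let $\bm n_\perp$ be its rotation by $\pi/2$. Any $\F_0$-measurable unit vector may serve as $\bm n$. We bias the angular noise during the steps $1,\dots,T$ by multiplying its distribution by $e^{\varepsilon\xi/\eta^2}$ and normalizing. This shifts its mean by $\varepsilon+O(\varepsilon^2)$, and for Gaussian noise it is exactly a shift by $\varepsilon$. We write $\E_\varepsilon$ for the biased expectation.

A perfectly aligned flock turning by $\varepsilon$ per step would move sideways by $\varepsilon vT(T+1)/2$ per particle, to first order in $\varepsilon$. We accordingly define the dimensionless turning response
\begin{equation}
\kappa(T)=\frac{2}{MvT(T+1)}\,\frac{d}{d\varepsilon}\E_\varepsilon[\bm n_\perp\!\cdot\bm X]\Big|_{\varepsilon=0}.
\label{eq:kappa}
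\end{equation}

\noindent\textbf{Theorem 2.} \emph{Consider the Vicsek model \eqref{eq:vicsek} at any density and noise strength, with any initial distribution. For $c\le L\le\ell/3$ and $T=\lfloor L/c\rfloor$,}
\begin{equation}
\frac{\Delta N^2}{\langle N\rangle}\ \ge\ \frac{V(L,T)}{\rho L^2}\ \ge\ \frac{v^2\eta^2\kappa(T)^2}{216\,c^3}\;L .
\label{eq:vicsekbound}
\end{equation}

\noindent\emph{Proof.} Put $\Xi=\sum_{j}\sum_{t\le T}\xi_j^t$, so that $\E[\Xi|\F_0]=0$ and $\E\,\Xi^2=MT\eta^2$. Differentiating the biased distribution gives, for $G=\bm n_\perp\cdot\bm X$,
\begin{equation}
\frac{d}{d\varepsilon}\E_\varepsilon G\Big|_{0}=\frac{\E[G\,\Xi]}{\eta^2}=\frac{\E[(G-\E[G|\F_0])\,\Xi]}{\eta^2}.
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}
\Var G\ge\frac{\eta^2}{MT}\Big(\frac{d}{d\varepsilon}\E_\varepsilon G\Big|_0\Big)^2 .
\label{eq:CR}
\end{equation}
Inserting eq.~\eqref{eq:kappa}, we obtain
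\begin{equation}
\Var(\bm n_\perp\!\cdot\bm X)\ge\tfrac14M\kappa(T)^2v^2\eta^2T^3 .
\label{eq:varX}
\end{equation}
Since $\bm n_\perp$ is an $\F_0$-measurable unit vector, the left side is at most $\ell^2W(T)$. Equation~\eqref{eq:cubic} with $A=\rho\kappa(T)^2v^2\eta^2/4$ completes the proof. \hfill$\square$

\medskip
Thus $\alpha\ge3/4$ whenever $\kappa(T)$ does not tend to zero in the regime $1\ll T\ll\ell$. Conversely, a steady state with $\alpha<3/4$ must have $|\kappa(T)|=O(T^{2\alpha-3/2})$. Its direction is then pinned, in the sense that an infinitesimal uniform torque fails to rotate it at a finite rate.

\subsubsection{Role of the broken symmetry}

For Gaussian noise, the contribution of the order parameter to $\kappa$ can be isolated exactly. In the biased model, set $\tilde\theta_j^t=\theta_j^t-\varepsilon t$. The alignment rule commutes with a common rotation of all headings, so $\tilde\theta$ obeys the unbiased heading update. The bias enters its dynamics only by changing which particles are neighbors. We have
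\begin{equation}
\bm n_\perp\!\cdot\bm e(\theta_j^t)=\cos(\varepsilon t)\,\bm n_\perp\!\cdot\bm e(\tilde\theta_j^t)+\sin(\varepsilon t)\,\bm n\cdot\bm e(\tilde\theta_j^t).
\end{equation}
Substituting this into eq.~\eqref{eq:kappa} gives
\begin{equation}
\kappa(T)=\frac{2}{T(T+1)}\sum_{t=1}^T\big(t\,\Pi_t+K_t\big),
\label{eq:split}
\end{equation}
where
\begin{align}
\Pi_t&=\frac1M\sum_j\E[\bm n\cdot\bm e(\theta_j^t)],\\
K_t&=\frac1M\sum_j\frac{d}{d\varepsilon}\E_\varepsilon[\bm n_\perp\!\cdot\bm e(\tilde\theta_j^t)]\Big|_0 .
\end{align}
The first term of eq.~\eqref{eq:split} is a time average of the polar order parameter. The second comes entirely from the rearrangement of neighbors. An ordered Vicsek flock can therefore have $\alpha<3/4$ only if this rearrangement cancels the order parameter exactly as $T\to\infty$.

We have not excluded this cancellation, which could occur if the heading were locked to a positional pattern. Simulations speak against it in the homogeneous phase. There the mean direction diffuses with a coefficient proportional to $\eta^2/M$ \cite{brambati}, and model flocks respond linearly to a weak applied torque \cite{pearce}.

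\subsubsection{Fluctuations of the orientation}

The same response also bounds the orientational fluctuations. Let $h_j^t=\bm n_\perp\cdot\bm e(\theta_j^t)$, let $H_t=\sum_jh_j^t$, and let $H_t(\bm y)$ be the same sum restricted to $\bm y+\Lambda$. Repeat the proof of Theorem~1 with final time $t$, integrating against $1$ instead of $\bm y-\bm z$. Step~3 gives $\int_Q D_kH_t(\bm y)\,d\bm y=L^2D_kH_t$, and Step~4 gives
\begin{equation}
\int d\bm y\,\Var H_t(\bm y)\ge\frac{L^4}{(L+2ct)^2}\Var H_t .
\end{equation}
Since $\bm n_\perp\cdot\bm X=v\sum_tH_t$, eq.~\eqref{eq:varX} and the triangle inequality provide a time $t\le T$ with $\Var H_t\ge M\kappa(T)^2\eta^2T/4$. At that time, with $L$ and $T$ as in Theorem~2,
\begin{equation}
\ell^{-2}\!\int d\bm y\,\Var\frac{H_t(\bm y)}{L^2}\ge\frac{\rho\,\eta^2\kappa(T)^2}{72\,c\,L}.
\end{equation}
The transverse polarization of a window thus cannot self-average faster than $L^{-1/2}$ when $\kappa$ stays away from zero. For isotropic scaling, this reads $\chi\ge-1/2$ for the roughness exponent.

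\subsection{Models in which order alone is sufficient}
\label{sec:OrderAlone}

\subsubsection{Galilean-invariant and reciprocal alignment}

We next consider models in which the cubic law can be proved. Let $E$ be a nonzero linear subspace of $\mathbb R^d$, and fix a unit vector $\bm e_0\in E$. Each particle carries a velocity $\bm w_j\in E$ and a fixed sign $s_j=\pm1$, and evolves by
\begin{equation}
\bm w_j^t=\bm A_j^t+\bm\xi_j^t,\qquad\bm u_j^t=s_j(\bm g_j^t+\bm w_j^t).
\label{eq:linearkin}
\end{equation}
Here $\bm A_j^t\in E$ and $\bm g_j^t\in E^\perp$ are functions of $\mathcal N_j^{t-1}$, with $|\bm g_j^t|\le v$. The noises are independent and identically distributed in $E$, with mean zero and $\E(\bm e_0\cdot\bm\xi)^2=\eta^2>0$. We take $q_j=s_j$ and assume one of the following two conditions.

\begin{itemize}
\item[(i)] \emph{Galilean invariance.} All $s_j=1$, and the noise is an isotropic Gaussian on $E$. Adding a common vector of $E$ to all $\bm w_k^{t-1}$ adds that vector to $\bm A_j^t$ and leaves $\bm g_j^t$ unchanged.
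\item[(ii)] \emph{Reciprocity.} In every configuration, $\sum_j\bm A_j^t=\sum_j\bm w_j^{t-1}$.
\end{itemize}

Condition (i) covers the small-angle Vicsek model with Gaussian noise. In this model $E$ is transverse to the flock, $\bm A_j$ is the mean of the neighbors' $\bm w_k$, and $\bm g_j$ is the forward velocity, which may depend on the local density. Condition (ii) covers the discrete-time Cucker--Smale model \cite{cuckersmale} with finite range and additive noise, for which $E=\mathbb R^d$. Pair forces along $E$ that obey action and reaction may be added to both. These models are not linear, because the velocities move the particles and thereby change the interaction network.

The velocities in eq.~\eqref{eq:linearkin} are unbounded, so Theorem~1 does not apply directly. Order, in the form of a bound on their spread, supplies the missing speed limit.

\medskip
\noindent\textbf{Theorem 3.} \emph{Fix $\rho,R,v,\eta$, and constants $K>0$ and $b>a\ge0$. Consider a sequence of systems \eqref{eq:linearkin} satisfying {\rm(i)} or {\rm(ii)}, indexed by $T\to\infty$, with $\ell\le T^K$. Suppose that for every $p\ge1$ there is a constant $C_p$, independent of $T$, such that}
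\begin{equation}
\max_{1\le t\le T}\frac1M\sum_j\E|\bm w_j^t|^p\le C_pT^{ap}.
\label{eq:order}
\end{equation}
\emph{Then, for all sufficiently large $T$ and all $L$ with $T^{1+b}\le L\le\ell/5$,}
\begin{equation}
V(L,T)\ge2\cdot5^{-(d+2)}\rho\,\eta^2L^{d-2}T^3 .
\label{eq:thm3}
\end{equation}

\noindent\emph{Proof.} \emph{Step 1: the cubic law.} Since $\bm g_j^t\perp\bm e_0$ and $q_js_j=1$, we have $G:=\bm e_0\cdot\bm X=\sum_{j,t}\bm e_0\cdot\bm w_j^t$. This is square integrable by eq.~\eqref{eq:order}. We claim that
\begin{equation}
\Var G\ge\tfrac14M\eta^2T^3 .
\label{eq:cubiclaw}
\end{equation}
Under (ii), $\sum_j\bm w_j^t=\sum_j\bm w_j^0+\sum_{s\le t}\sum_j\bm\xi_j^s$. Hence $\Var G=M\eta^2\sum_{m=1}^Tm^2$, which proves the claim.

Under (i), add $\varepsilon\bm e_0$ to every noise variable. By induction on $t$, every velocity changes by $\varepsilon t\,\bm e_0$ and every position by $\varepsilon t(t+1)\bm e_0/2$, while relative positions are unchanged. Therefore
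\begin{equation}
\E_\varepsilon G-\E G=\varepsilon MT(T+1)/2 .
\end{equation}
Equation~\eqref{eq:CR} holds for any square-integrable $G$ when the noise is Gaussian, and it gives eq.~\eqref{eq:cubiclaw}.

\emph{Step 2: truncation.} Put $U=T^b$. Define an auxiliary model, marked by a tilde, with the same initial state, noise and velocity update, but with the step
\begin{equation}
\tilde{\bm u}_j^t=s_j\big(\tilde{\bm g}_j^t+\tilde{\bm w}_j^t\,\mathbf 1[|\tilde{\bm w}_j^t|\le U]\big).
\end{equation}
It has the form \eqref{eq:class}, with $c=R+v+U\le2U$ for large $T$. The two models coincide unless some $|\bm w_j^t|$ with $t\le T$ exceeds $U$. By Markov's inequality, the probability $P$ of this event obeys
\begin{equation}
P\le C_p\,MT\,T^{-(b-a)p}\qquad\text{for every }p .
\end{equation}
Since $M\le\rho T^{Kd}$, the probability $P$ decays faster than every power of $1/T$. By the Minkowski and H\"older inequalities,
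\begin{align}
\|N(\bm y)-\tilde N(\bm y)\|_2&\le2MP^{1/2},\label{eq:err1}\\
\|G-\tilde G\|_2&\le MT\,(C_4^{1/4}T^a+U)\,P^{1/4}.\label{eq:err2}
\end{align}
Both errors also decay faster than every power of $1/T$.

\emph{Step 3: comparison.} Equations~\eqref{eq:cubiclaw} and \eqref{eq:err2} give $\tilde W(T)\ge[1-o(1)]\rho\eta^2T^3/4$. We also have $L+2cT\le L+4T^{1+b}\le5L\le\ell$. Theorem~1 applied to the auxiliary model therefore gives
\begin{equation}
\tilde V(L,T)\ge[3-o(1)]\,5^{-(d+2)}\rho\eta^2L^{d-2}T^3 .
\end{equation}
The right side is bounded below by a fixed power of $T$. By eq.~\eqref{eq:err1}, $\sqrt V\ge\sqrt{\tilde V}-2MP^{1/2}$, and eq.~\eqref{eq:thm3} follows. \hfill$\square$

\medskip
Under (i), the velocities in eq.~\eqref{eq:order} may be measured relative to their mean at time $0$. This change of frame translates the final configuration by an $\F_0$-measurable vector and leaves $V$ unchanged.

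\subsubsection{Exponents and optimality of the threshold}

Choosing $T=\lfloor L^{1/(1+b)}\rfloor$ in eq.~\eqref{eq:thm3} gives $V\gtrsim L^{d+(1-2b)/(1+b)}$. Letting $b\downarrow a$, we obtain for $s_j=1$
\begin{equation}
\alpha\ \ge\ \frac12+\frac1{2d}\,\frac{1-2a}{1+a}.
\label{eq:alphaa}
\end{equation}
This applies to windows with $\ell^\delta\le L\le\ell/5$, for any fixed $\delta>0$.

Suppose that the flock is ordered, in the sense that each moment of the velocity fluctuations is bounded uniformly in $\ell$. Then $a=0$, and eq.~\eqref{eq:alpha} holds with no assumption on the response. The same conclusion holds if the moments grow as powers of $\log\ell$, as expected for quasi-long-range order, because eq.~\eqref{eq:order} then holds for every $a>0$.

Equation~\eqref{eq:alphaa} gives GNF for every $a<1/2$, and this threshold cannot be improved. To see this, switch off the alignment by taking $\bm A_j^t=\bm w_j^{t-1}$ and a constant $\bm g_j$, with Gaussian noise. Start with $\bm w_j=0$ at independent uniform positions. Conditions (i) and (ii) both hold, and eq.~\eqref{eq:order} holds with $a=1/2$. The positions remain independent and uniform, so $\Delta N^2\le\langle N\rangle$ at all times.

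\subsection{Self-propelled rods}
\label{sec:Rods}

A nematic flock of rods consists of two streams moving in opposite directions. Reversals are rare, and true long-range order is observed on scales below the distance traveled between them \cite{mc21}. A rotation of the director displaces the two streams in opposite directions, which is the reason for the signs $q_j$.

Consider first the small-angle model without reversals. A rod with slope $\theta_j$ makes the step $s_jv(1,\theta_j)$, and it aligns reciprocally with its neighbors in both streams. This is eq.~\eqref{eq:linearkin} under condition (ii). The signed count is $N=N_+-N_-$, where $N_\pm$ count the two streams. If the slopes have bounded moments, Theorem~3 gives $V\ge L^{3-o(1)}$ for $N_+-N_-$. By the triangle inequality, at least one of $N_+$ and $N_-$ has a variance of at least $V/4$. Hence at least one stream has $\alpha\ge3/4$, and both do if the state is symmetric between them.

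For the full Vicsek-style model of rods, let $\bm n$ be the initial director and let $q_j$ be the sign of $\bm n\cdot\bm e(\theta_j^0)$. The proof of Theorem~2 did not use the form of the alignment rule. The second inequality in eq.~\eqref{eq:vicsekbound} therefore holds for this signed count, with $\kappa$ defined by eq.~\eqref{eq:kappa}.

Neither statement bounds the total count $N_++N_-$. The value $\alpha\simeq0.63$ reported for bacteria \cite{bacteria,review} refers to the total count, and our results do not contradict it.

\section{Conclusions and perspectives}
\label{sec:Conclusion}

We have proved an inequality between the number variance and the wandering of the center of mass, valid for all finite-range particle dynamics with bounded speed. It yields $\alpha\ge3/4$ for any 2D Vicsek flock with a nonvanishing turning response. For Galilean-invariant or reciprocal alignment, it yields $\alpha\ge1/2+1/(2d)$ from order alone. These statements do not depend on which nonlinearities are relevant or on how they are renormalized. All the entries of Table~\ref{tab:exponents} respect the bound.

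The proof also shows how a flock can avoid GNF. Malthusian flocks do not conserve particles \cite{malthus}. Incompressible flocks transmit pressure instantaneously \cite{incomp}. Flocks in an external field are pinned \cite{brambati}. Long-range hydrodynamic or electrostatic interactions, which may be present between Janus particles, are likewise outside our assumptions.

For the general class \eqref{eq:class}, some hypothesis beyond order is necessary. Let each particle store a direction that follows the noiseless Vicsek rule, and let it move along this direction rotated by a fresh random angle $\xi$. This model is local and rotationally invariant. The state with a common stored direction and independent uniform positions is stationary. It has order parameter $\E\cos\xi$ and normal number fluctuations. The noise never reaches the stored direction, and $\kappa(T)=O(1/T)$.

The bound concerns asymptotic exponents, and its prefactor is small. For $v=1/2$, $R=1$, $\eta^2=0.1$ and $\kappa=1$, the right side of eq.~\eqref{eq:vicsekbound} exceeds the Poisson value only for $L\gtrsim3\times10^4$. The argument also discards all noise older than $L/c$. Weakly damped sound waves should retain the memory of much older kicks, which presumably accounts for the gap between $3/4$ and the measured exponents.

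Three problems remain open. The first is to prove that $\kappa$ stays away from zero in the homogeneous phase of the Vicsek model. The second is to establish the order hypothesis \eqref{eq:order} with $a<1/2$ for one of the models of Sec.~\ref{sec:OrderAlone}. The third is to bound the total count in a nematic flock, which appears to require the quadrupole moment of a local disturbance. Meanwhile, both sides of eq.~\eqref{eq:main} can be measured by running two copies of a flock from the same configuration with independent noise. Counting the two streams of a bacterial flock separately would test the prediction for rods.

\end{document}
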